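\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\CT}{CT}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The Baker--Forrester orthogonality conjecture]{A change of base for the multi-component $q$-Dyson product and the Baker--Forrester orthogonality conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1996, Baker and Forrester attached $p$ blocks of variables to the equal parameter $q$-Dyson product. They conjectured that the orthogonal polynomials in the remaining variables are Macdonald polynomials with parameters $(qt^p,t)$. We prove this for all $p$ in the whole conjectured range, show that the range cannot be enlarged, and compute the norms. The proof uses Cai's splitting formula to show that integrating out a block changes the base from $q$ to $qt$. We also prove a corrected form of a companion conjecture of Baker and Forrester, and a conjecture of Baratta on Macdonald polynomials with prescribed symmetry.
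\end{abstract}

\maketitle

\section{Introduction}

In 1996, Baker and Forrester \cite{BF96} introduced a $q$-analogue of the ground state weight of the multi-component Calogero--Sutherland model. Let $0<q,t<1$, and for an ordered list of variables $x=(x_1,\dots,x_M)$ put
\[
\Delta(x;q):=\prod_{1\le i<j\le M}
\frac{(x_i/x_j;q)_\infty(qx_j/x_i;q)_\infty}{(tx_i/x_j;q)_\infty(qtx_j/x_i;q)_\infty}.
\]
For $t=q^\lambda$ this is the equal parameter $q$-Dyson product. Given a sequence $\bN=(N_1,\dots,N_p)$ of non-negative integers, take \emph{blocks} $z^{(1)},\dots,z^{(p)}$ of $N_1,\dots,N_p$ variables, and further variables $w=(w_1,\dots,w_n)$. The Baker--Forrester weight is
\begin{equation}\label{e-W}
W:=\Delta(z^{(1)},\dots,z^{(p)},w;q)\prod_{\alpha=1}^p\prod_{i<j}
\big(1-tz^{(\alpha)}_i/z^{(\alpha)}_j\big)\big(1-qtz^{(\alpha)}_j/z^{(\alpha)}_i\big).
\end{equation}
For $0<A,B\le1$ we also need the $q$-Morris factor
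\[
\mu(x;q):=\frac{(x;q)_\infty(q/x;q)_\infty}{(Ax;q)_\infty(qB/x;q)_\infty},
\]
which equals $(x;q)_a(q/x;q)_b$ when $A=q^a$ and $B=q^b$. For a Laurent polynomial $f(w)$ define
\[
\av{f}^{A,B}_{\bN,n;q}:=\frac{\CT f\,W\prod_x\mu(x;q)}{\CT W\prod_x\mu(x;q)}.
\]
Here $x$ runs over all the variables, and $\CT$ is the constant term of the Laurent expansion on the unit torus. The denominator is positive by Lemma~\ref{lem-remove}. We omit the superscript when $A=B=1$, and write $\bN=\emptyset$ when $p=0$.

The Macdonald polynomials $P_\kappa(w;q,t)$ are orthogonal for $\av{\,\cdot\,}_{\emptyset,n;q}$. Baker and Forrester \cite[Conjecture 4.1]{BF96} conjectured that, as long as $N_1,\dots,N_p\ge\kappa_1-1$, the Gram--Schmidt procedure for $\av{\,\cdot\,}_{\bN,n;q}$ turns the monomial symmetric polynomials in $w$ into
\[
P_\kappa(w;qt^p,t).
\]
This is a $q$-analogue of a conjecture of Forrester \cite{For} on Jack polynomials. They proved a special case.

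In the Jack limit, Baker and Forrester \cite{BF97} settled the range $\kappa_1\le\min_\alpha N_\alpha$ by factorizing certain polynomials with prescribed symmetry. They explicitly left the last value of $\kappa_1$ aside. For $p=1$, a Macdonald analogue of the factorization was found by Baker, Dunkl and Forrester \cite{BDF}, and it was extended by Blondeau-Fournier, Lapointe and Mathieu \cite{BLM}. Baratta \cite{Bar} noted that the known methods do not reach general $p$, and stated the factorization for all $p$ as a conjecture. The constant term of $W\prod_x\mu(x;q)$ itself, also conjectured in \cite{BF96}, was evaluated by K\'arolyi, Nagy, Petrov and Volkov \cite{KNPV} for $p=1$ and by Zhou \cite{Zhou25} for all $p$. Symmetric function extensions of the $p=1$ evaluation appear in \cite{HJZ,XZ}. As far as we know, the orthogonality conjecture has remained open for $p\ge2$, and its extreme case $\kappa_1=\min_\alpha N_\alpha+1$ has remained open even for Jack polynomials.

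In this paper we prove the conjecture in full. For $p\ge1$ set
\[
Q:=qt^p,\qquad N:=\min_\alpha N_\alpha,\qquad r:=N+1,\qquad s:=|\{\alpha:N_\alpha=N\}|.
\]
For a partition $\kappa$ with at most $n$ parts and conjugate $\kappa'$, let
\[
h_n(\kappa):=\prod_{(i,j)\in\kappa}
\frac{(1-Q^{\kappa_i-j+1}t^{\kappa'_j-i})(1-Q^{j-1}t^{n-i+1})}
{(1-Q^{\kappa_i-j}t^{\kappa'_j-i+1})(1-Q^{j}t^{n-i})}.
\]
For $0\le 2k\le n$, let
\begin{equation}\label{e-c}
c_k(s,n):=\Big({-\frac{Q^r}{t^{N+s}}}\Big)^{k}t^{\binom k2}\qbinom{s}{k}_t
\frac{(t^{n-2k+1};t)_{2k}}{(Q^rt^{n-s-k};t)_k(Q^rt^{n-2k+1};t)_k}\,
\frac{(Qt^n;Q)_N}{(Qt^{n-2k};Q)_N}.
\end{equation}

\begin{theorem}\label{thm-orth}
Let $\kappa=(\kappa_1,\dots,\kappa_n)$ and $\sigma=(\sigma_1,\dots,\sigma_n)$ be partitions with $\kappa_1,\sigma_1\le N+1$. Then
\begin{equation}\label{e-orth}
\big\langle P_\kappa(w;Q,t)P_\sigma(w^{-1};Q,t)\big\rangle_{\bN,n;q}
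=\delta_{\kappa\sigma}\sum_{k=0}^{\ell}c_k(s,n)\,h_{n-2k}(\kappa_{k+1},\dots,\kappa_{n-k}),
\end{equation}
where $\ell$ is the smaller of the multiplicities of $N+1$ and of $0$ in $(\kappa_1,\dots,\kappa_n)$. For every $\bN$ and every $n\ge2$, orthogonality fails if $N+1$ is replaced by $N+2$.
\end{theorem}

For $\kappa_1\le N$ the norm is simply $h_n(\kappa)>0$. Hence the orthogonality conditions determine the polynomials uniquely, and \cite[Conjecture 4.1]{BF96} follows. Baker and Forrester also sought the norms and an adjoint property of the Macdonald operator. Formula \eqref{e-orth} gives the norms for every $p$. It also shows that the Macdonald operator with parameters $(Q,t)$ is self-adjoint on the symmetric polynomials of degree at most $N+1$ in each variable. Taking $t=q^\lambda$ with $\lambda$ a positive integer and letting $q\to1$ gives the Jack case, including $\kappa_1=N+1$.

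We deduce Theorem~\ref{thm-orth} from a statement about arbitrary test functions. Let $\cF_n(m)$ be the space of Laurent polynomials in $w_1,\dots,w_n$ all of whose exponents lie in $[-m,m]$. For symmetric $F\in\cF_n(r)$, let $F^{[k]}$ be the coefficient of $(w_1\cdots w_k)^r(w_{n-k+1}\cdots w_n)^{-r}$ in $F$. It is a function of $n-2k$ variables, and we set $F^{[k]}:=0$ if $2k>n$.

\begin{theorem}\label{thm-base}
\textup{(i)} For every $f\in\cF_n(N)$, symmetric or not,
\[
\av{f}^{A,B}_{\bN,n;q}=\av{f}^{A,B}_{\emptyset,n;Q}.
\]
\textup{(ii)} For every symmetric $F\in\cF_n(N+1)$,
\[
\av{F}_{\bN,n;q}=\sum_{0\le 2k\le n}c_k(s,n)\,\av{F^{[k]}}_{\emptyset,n-2k;Q}.
\]
\end{theorem}

For example, let $\bN=(1)$, $n=2$, $t=q\to1$ and $F=w_1^2/w_2^2+w_2^2/w_1^2$. Then (ii) gives $-\frac2{15}-\frac15=-\frac13$, which is the average of $F$ for two eigenvalues of a Haar-distributed matrix in $U(3)$.

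Part (i) also settles a second conjecture from \cite{BF96}. Put
\[
\rho(\theta):=\frac{(qt;q)_\infty(qA\theta;q)_\infty(qB\theta;q)_\infty}
{(q;q)_\infty(qAB\theta;q)_\infty(qt\theta;q)_\infty}.
\]

\begin{cor}\label{cor-rec}
Let $f\in\cF_n(N_p)$, and suppose that $N_p\ge N_\alpha-1$ for all $\alpha$. Then increasing $N_p$ by one multiplies $\CT f\,W\prod_x\mu(x;q)$ by
\[
\frac{1-(qt)^{N_p+1}}{1-qt}\,\rho\big(q^{N_p}t^{n+N_1+\dots+N_p}\big).
\]
\end{cor}

The case $f=1$ is the theorem of \cite{Zhou25}. In \cite[Conjecture 4.2]{BF96} the recursion is asserted for symmetric $f\in\cF_n(m)$ when $N_p\ge N_\alpha-1$ and $N_\alpha\ge m-1$ for $\alpha<p$. We show in Section~\ref{sec-proof} that this fails when all blocks have size $m-1$. Corollary~\ref{cor-rec} repairs it by assuming $N_p\ge m$, and then no lower bound on the other blocks is needed.

Our last result is Baratta's conjecture \cite[Conjecture 1]{Bar}. The polynomial $S_\eta$ is defined in Section~\ref{sec-bar}.

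\begin{theorem}\label{thm-bar}
Let $\eta=(\kappa,\delta_{N_1},\dots,\delta_{N_p})$, where $\delta_K:=(K-1,\dots,1,0)$ and $\kappa=(\kappa_1,\dots,\kappa_n)$ is a partition with $\kappa_1<N$. Then
\[
S_\eta(w,z^{(1)},\dots,z^{(p)};q,t)
=P_\kappa(w;qt^p,t)\prod_{\alpha=1}^p\prod_{i<j}\big(z^{(\alpha)}_i-z^{(\alpha)}_j/t\big).
\]
\end{theorem}

Our method comes from Zhou's recursion \cite{Zhou20} for Kadell's generalized $q$-Dyson constant term. Zhou applies Cai's splitting formula \cite{Cai}, a partial fraction expansion in an auxiliary variable, and extracts one coefficient to obtain an inductive formula. We apply the splitting formula in base $1/t$, and only to a block together with one neighbouring variable $y$. The vanishing coefficients say that $y$ can be moved across the block at the price of rescaling it by $t$. The first non-vanishing coefficients absorb $y$ into the block, and this gives our inductive formula. We combine this with the cyclic symmetry and near-antisymmetry of $\Delta$, whose use goes back to Stembridge \cite{Stem} and Zeilberger \cite{Zeil}.

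Section~\ref{sec-not} collects notation and quoted results, and Section~\ref{sec-split} treats the splitting formula. Theorem~\ref{thm-base}(i) and Corollary~\ref{cor-rec} are proved in Section~\ref{sec-base}. Section~\ref{sec-ind} contains the inductive formula, from which we deduce Theorems~\ref{thm-base}(ii) and~\ref{thm-orth} in Section~\ref{sec-proof}. Theorem~\ref{thm-bar} is proved in Section~\ref{sec-bar}.

\section{Basic notation}\label{sec-not}

In this section we fix notation and state the known results that we use.

We write $(x;q)_k:=\prod_{i=0}^{k-1}(1-xq^i)$, $[k]_u:=1+u+\dots+u^{k-1}$ and $[k]_u!:=[1]_u\cdots[k]_u$. The Gaussian coefficient $\qbinom{s}{k}_t$ is zero for $k>s$. The symbol $\chi(\cdot)$ is $1$ if its argument is true and $0$ otherwise. A function is \emph{regular} if it is holomorphic near the unit torus.

For a list $X=(x_1,\dots,x_K)$ put
\[
C_u(X):=\prod_{i<j}\frac{1-ux_j/x_i}{1-x_j/x_i},\quad
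U(X):=\prod_{i<j}(1-tx_i/x_j),\quad
\Phi(X):=\prod_{i\ne j}(1-tx_i/x_j).
\]
By \cite[III, (1.4)]{Mac},
\begin{equation}\label{e-HL}
\sum_{\pi\in\mathfrak S_K}\pi\big(C_u(X)\big)=[K]_u!.
\end{equation}
If $X$ consists of consecutive variables of the list $x$, then
\[
\Delta(x;q)=C_t(X)\,\Delta_X,
\]
where $\Delta_X$ is regular, symmetric in $X$ and divisible by $\prod_{i\ne j}(1-x_i/x_j)$. So the denominators of $C_u(X)$ never cause poles, and we may average integrands over permutations of $X$. In particular, if $G$ is regular and symmetric in $X$, then \eqref{e-HL} gives
\begin{equation}\label{e-sym}
\CT G\,\Delta(x;q)\,U(X)\prod_{i<j}(1-ux_j/x_i)=\frac{[K]_u!}{K!}\CT G\,\Delta_X\Phi(X).
\end{equation}
Define
\[
D_{\bN,n}(f;q):=\CT f(w)\,\Delta(z^{(1)},\dots,z^{(p)},w;q)\prod_{\alpha}U(z^{(\alpha)})\prod_x\mu(x;q).
\]
Comparing the cases $u=qt$ and $u=0$ of \eqref{e-sym}, we find
\begin{equation}\label{e-WD}
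\CT f\,W\prod_x\mu(x;q)=D_{\bN,n}(f;q)\prod_\alpha[N_\alpha]_{qt}!.
\end{equation}
We work with $D$, because $U$ does not depend on $q$.

The following evaluation is \cite[Conjecture 2.1]{BF96}, written as a recursion.

\begin{theorem}[K\'arolyi, Nagy, Petrov and Volkov \cite{KNPV}]\label{thm-KNPV}
For $K,n\ge0$,
\[
D_{(K+1),n}(1;q)=\rho\big(q^Kt^{K+n}\big)\,D_{(K),n}(1;q).
\]
\end{theorem}

It is proved in \cite{KNPV} when $t,A,B$ are non-negative integer powers of $q$. These powers accumulate at $0$, so it extends analytically in each parameter. Since $D_{(1),n}=D_{(0),n+1}$ at $f=1$, and $D_{(0),0}(1;q)=1$, all the numbers $D_{(K),n}(1;q)$ are positive. For $A=B=1$ we denote them by $Z_{K,n}$, and induction on $K$ gives
\begin{equation}\label{e-Z}
Z_{K,n}=Z_{0,K+n}\,\frac{(qt^{K+n};q)_K}{(qt^{n+1};qt)_K}.
\end{equation}

We index $P_\nu=P_\nu(w;Q,t)$ by weakly decreasing $\nu\in\mathbb Z^n$, using $P_{\nu+(1^n)}=w_1\cdots w_nP_\nu$. We need the following facts from \cite[VI, \S\S3, 4, 9]{Mac}.
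\begin{enumerate}
\item[(P1)] All exponents of $P_\nu$ lie in $[\nu_n,\nu_1]$. The $P_\nu$ with entries in $[-m,m]$ form a basis of the symmetric elements of $\cF_n(m)$.
\item[(P2)] The coefficients of $w_n^{\nu_n}$ and of $w_n^{\nu_1}$ in $P_\nu$ are $P_{(\nu_1,\dots,\nu_{n-1})}$ and $P_{(\nu_2,\dots,\nu_n)}$ respectively.
\item[(P3)] With $\varepsilon_\nu:=\sum_iQ^{\nu_i}t^{n-i}$,
\[
\sum_{j=1}^nP_\nu(w_1,\dots,Qw_j,\dots,w_n)\prod_{i\ne j}\frac{tw_j-w_i}{w_j-w_i}=\varepsilon_\nu P_\nu .
\]
\item[(P4)] For partitions, $\av{P_\kappa(w)P_\sigma(w^{-1})}_{\emptyset,n;Q}=\delta_{\kappa\sigma}h_n(\kappa)$. In particular, $\av{P_\nu}_{\emptyset,n;Q}=\chi(\nu=0)$ for all $\nu$.
\end{enumerate}

\section{A splitting formula}\label{sec-split}

In this section we state the case of the splitting formula that we need, and use it to move a variable across a block.

For $X=(x_0,\dots,x_K)$ put
\[
L_i:=\prod_{j\ne i}\frac1{(1-x_j/x_i)(1-tx_i/x_j)},\qquad
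R_i:=\prod_{j\ne i}\frac1{(1-tx_j/x_i)(1-x_i/x_j)}.
\]
Up to a factor independent of $u$, the first identity below is Cai's formula \cite[Proposition 4.2]{Cai}, \cite[Section 3]{Zhou20} in base $1/t$ with all $a_i=2$. We include the proof.

\begin{prop}\label{prop-split}
We have
\begin{equation}\label{e-split}
(1-t)\prod_{i=0}^K\frac1{(1-x_i/u)(1-tu/x_i)}
=\sum_{i=0}^K\Big(\frac{L_i}{1-x_i/u}-\frac{R_i}{1-x_i/(tu)}\Big).
\end{equation}
Consequently $\Theta_m(X):=\sum_ix_i^m(t^mL_i-R_i)$ vanishes for $|m|\le K$, and
\[
\Theta_{K+1}=(-1)^{K+1}(1-t)\,x_0\cdots x_K,\qquad
\Theta_{-K-1}=\frac{(-1)^{K}(1-t)}{t^{K+1}x_0\cdots x_K}.
\]
\end{prop}

\begin{proof}
Both sides of \eqref{e-split} are rational in $u$, bounded at infinity and zero at $u=0$. They have the same principal parts at their simple poles $u=x_i$ and $u=x_i/t$, so they are equal.

On the right, the coefficient of $u^{-m}$ is $t^{-m}\Theta_m$ in the expansion at $\infty$ (for $m\ge0$), and $-t^{-m}\Theta_m$ in the expansion at $0$ (for $m<0$). On the left, these expansions begin with $(1-t)(-tu)^{-K-1}x_0\cdots x_K$ and $(1-t)(-u)^{K+1}/(x_0\cdots x_K)$ respectively.
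\end{proof}

\begin{lem}\label{lem-ex}
Let $z=(z_1,\dots,z_K)$, and let $G$ be regular and symmetric in the $K+1$ variables $X=(y,z)$. Then for every integer $m$,
\begin{multline}\label{e-ex}
t^m\CT y^mG\,U(z)\,\Delta(\dots,y,z,\dots;q)-\CT y^mG\,U(z)\,\Delta(\dots,z,y,\dots;q)\\
=\CT\Theta_m(X)\,G\,U(X)\,\Delta(\dots,X,\dots;q),
\end{multline}
where the dots stand for the same variables in all three terms. In particular, the left-hand side is zero for $|m|\le K$.
\end{lem}

\begin{proof}
With $x_0=y$ and $x_i=z_i$, the definitions give
\[
C_t(y,z)\,U(z)=\Phi(X)\,L_0\,C_0(z),\qquad C_t(z,y)\,U(z)=\Phi(X)\,R_0\,C_0(z).
\]
Average over the permutations of $X$, using \eqref{e-HL} for $C_0(z)$. The left-hand side of \eqref{e-ex} becomes
\[
\frac1{(K+1)!}\CT G\,\Delta_X\Phi(X)\,\Theta_m(X).
\]
By \eqref{e-sym} with $u=0$, this equals the right-hand side.
\end{proof}

We also need to move a variable from the end of the list to the front.

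\begin{lem}\label{lem-cyc}
Let $x'$ be a list of variables and let $g(x')$ be regular. Then
\begin{align}
\CT y^m g\,\Delta(x',y;q)&=q^{-m}\CT y^m g\,\Delta(y,x';q),\label{e-cyc1}\\
\CT y^m(1-Ay)\mu(y;q)\,g\,\Delta(x',y;q)&=q^{-m}\CT y^m(B-y/q)\mu(y;q)\,g\,\Delta(y,x';q).\label{e-cyc2}
\end{align}
\end{lem}

\begin{proof}
For $x'$ on the torus, both integrands on the left are holomorphic near the annulus $1\le|y|\le1/q$. So we may replace $y$ by $y/q$. Now use $\Delta(x',y/q;q)=\Delta(y,x';q)$ and $(1-Ay/q)\mu(y/q;q)=(B-y/q)\mu(y;q)$.
\end{proof}

\section{A change of base}\label{sec-base}

In this section we prove Theorem~\ref{thm-base}(i) and Corollary~\ref{cor-rec}.

\begin{prop}\label{prop-base}
For $f\in\cF_n(N)$,
\[
D_{\bN,n}(f;q)\,D_{\emptyset,n}(1;Q)=D_{\bN,n}(1;q)\,D_{\emptyset,n}(f;Q).
\]
\end{prop}

\begin{proof}
Let $\cE(f)$ be the left-hand side minus the right-hand side. For $v\in\mathbb Z^n$ write $\cE(v):=\cE(w^v)$. Clearly $\cE(0)=0$.

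We first derive two relations. Let $v'\in\mathbb Z^{n-1}$ and $-N\le m\le N-1$. In $D_{\bN,n}$, move $y=w_n$ to the front by \eqref{e-cyc2}, and then across the $p$ blocks by Lemma~\ref{lem-ex}. Each block multiplies $y^m$ by $t^{-m}$ and $y^{m+1}$ by $t^{-m-1}$. The resulting relation is the one that \eqref{e-cyc2} gives directly for $D_{\emptyset,n}(\,\cdot\,;Q)$. Hence
\begin{equation}\label{e-rel1}
\cE(v',m)-A\,\cE(v',m+1)=BQ^{-m}\cE(m,v')-Q^{-m-1}\cE(m+1,v').
\end{equation}

Next let $(x,y)=(w_i,w_{i+1})$. Both weights are $(x-ty)/(x-y)$ times a function symmetric in $x$ and $y$. So $\cE((y-tx)g)=0$ whenever $g$ is symmetric in $x$ and $y$. For $a>b$ we have
\[
(y-tx)\frac{x^ay^b-x^by^a}{x-y}=x^by^a-tx^ay^b+(1-t)\sum_{0<j<a-b}x^{a-j}y^{b+j}.
\]
Therefore
\begin{equation}\label{e-rel2}
\cE(\dots,b,a,\dots)=t\,\cE(\dots,a,b,\dots)-(1-t)\sum_{0<j<a-b}\cE(\dots,a-j,b+j,\dots).
\end{equation}

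We now show that $\cE(v)=0$ for $v\in[-N,N]^n$, by induction on $\sum_iv_i^2$. Let $v\ne0$. For $v$ and its permutations, the sum in \eqref{e-rel2} vanishes by the induction hypothesis. So moving an entry to the right past a smaller one multiplies $\cE$ by $t$, and it suffices to treat one permutation of $v$.

Suppose that $a:=\max v>0$, and let $v'$ be $v$ with one entry $a$ removed. By \eqref{e-rel1} with $m=a-1$ and the induction hypothesis,
\[
\cE(a,v')=AQ^a\cE(v',a)=AQ^at^e\cE(a,v')
\]
for some $e\ge0$. Since $AQ^at^e<1$, we get $\cE(a,v')=0$.

Otherwise $b:=\min v<0$. Remove one entry $b$ to get $v'$, and take $m=b$. Then
\[
\cE(v',b)=BQ^{-b}\cE(b,v')=BQ^{-b}t^e\cE(v',b)
\]
for some $e\ge0$, and so $\cE(v',b)=0$.
\end{proof}

\begin{lem}\label{lem-remove}
The constant term $D_{\bN,n}(f;q)$ is symmetric in $N_1,\dots,N_p$. If $N_1\ge N_\alpha-1$ for all $\alpha$, $f\in\cF_n(N_1)$ and $M:=n+N_2+\dots+N_p$, then
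\begin{equation}\label{e-remove}
D_{\bN,n}(f;q)=\frac{D_{(N_1),M}(1;q)}{D_{\emptyset,M}(1;qt)}\,D_{(N_2,\dots,N_p),n}(f;qt).
\end{equation}
Moreover, $D_{\bN,n}(1;q)>0$ for every $\bN$.
\end{lem}

\begin{proof}
For a block $z'$ of size $K'$, the Laurent polynomial $U(z')$ is homogeneous of degree $0$, and its exponents have absolute value at most $\max(K'-1,0)$. Let $z'$ stand immediately before a block $z$ of size $K\ge K'$. Expand $U(z')$ into monomials, and move the variables of $z'$ across $z$ one at a time by Lemma~\ref{lem-ex}. For each monomial the powers of $t$ multiply to $1$. So adjacent blocks can be interchanged.

For \eqref{e-remove}, apply Proposition~\ref{prop-base} with the single block $z^{(1)}$ to the function $f\prod_{\alpha\ge2}U(z^{(\alpha)})\in\cF_M(N_1)$. Positivity follows by induction on $p$, removing a largest block at each step.
\end{proof}

Theorem~\ref{thm-base}(i) now follows from Proposition~\ref{prop-base} and \eqref{e-WD}. To prove Corollary~\ref{cor-rec}, move the last block to the front, and apply \eqref{e-remove} before and after enlarging it. Only the factor $D_{(N_p),M}(1;q)$ changes. Theorem~\ref{thm-KNPV} and \eqref{e-WD} then give the stated ratio.

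\section{An inductive formula for one block}\label{sec-ind}

In this section we prove Theorem~\ref{thm-base}(ii) for $p=1$, so that $Q=qt$. Here and in the next section, $A=B=1$.

For $z=(z_1,\dots,z_K)$ and an integer $d$, put
\[
I^d_{K,n}(\nu):=\CT P_\nu(w;Q,t)\,(z_1\cdots z_K)^d\,U(z)\,\Delta(z,w;q).
\]

\begin{lem}\label{lem-ind}
If $n\ge1$ and all entries of $\nu$ lie in $[d-K-1,d+K+1]$, then
\begin{multline}\label{e-ind}
\Big(\frac{\varepsilon_\nu}{t^d[n]_t}-1\Big)I^d_{K,n}(\nu)
=(-1)^{K+1}(1-t)\Big(\chi(\nu_1=d+K+1)\,I^{d+1}_{K+1,n-1}(\nu_2,\dots,\nu_n)\\
-t^{-K-1}\chi(\nu_n=d-K-1)\,I^{d-1}_{K+1,n-1}(\nu_1,\dots,\nu_{n-1})\Big).
\end{multline}
\end{lem}

\begin{proof}
Write $w=(w',y)$, $P_\nu=\sum_mF_m(w')y^m$ and $e=z_1\cdots z_K$. Consider
\[
J:=\CT P_\nu(w',Qy)\,e^d\,U(z)\,\Delta(z,w',y;q).
\]
We have $C_t(w)=C_t(w')\prod_{i<n}(ty-w_i)/(y-w_i)$. Averaging over the permutations of $w$ and using \eqref{e-HL} and (P3), we get $J=\varepsilon_\nu I^d_{K,n}(\nu)/[n]_t$.

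On the other hand, \eqref{e-cyc1} gives
\[
t^{-d}J=\sum_mt^{m-d}\CT y^{m-d}\,F_m(w')(ye)^d\,U(z)\,\Delta(y,z,w';q).
\]
Apply Lemma~\ref{lem-ex} with exponent $m-d$ and $G=F_m(w')(ye)^d$. Since $P_\nu$ is symmetric, the terms with $y$ to the right of $z$ add up to $I^d_{K,n}(\nu)$. By (P1) and Proposition~\ref{prop-split}, the only other terms come from $m-d=\pm(K+1)$. By (P2) they form the right-hand side of \eqref{e-ind}.
\end{proof}

\begin{prop}\label{prop-one}
For symmetric $F\in\cF_n(r)$,
\[
\av{F}_{(N),n;q}=\av{F}_{\emptyset,n;qt}+g_n\av{F^{[1]}}_{\emptyset,n-2;qt}.
\]
The last term is absent for $n<2$, and for $n\ge2$
\begin{equation}\label{e-g}
g_n:=-\frac{q^r(1-t^{n-1})(1-t^n)}{(1-q^rt^{r+n-1})(1-q^rt^{r+n-2})}\,
\frac{(qt^{n+1};qt)_N}{(qt^{n-1};qt)_N}.
\end{equation}
\end{prop}

\begin{proof}
By (P1) we may take $F=P_\nu$ with entries in $[-r,r]$. Put $\nu_*:=(r,0^{n-2},-r)$. By (P2) and (P4), we must show that for $\nu\ne0$
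\[
I^0_{N,n}(\nu)=\chi(\nu=\nu_*)\,g_nZ_{N,n}.
\]
For $\nu\ne0$, the eigenvalue $\varepsilon_\nu$ is a non-constant Laurent polynomial in $q$. Fix $t$. After excluding finitely many values of $q$, we may assume that the first factor in \eqref{e-ind} is non-zero in each of the cases below. The excluded values follow by continuity.

Theorem~\ref{thm-base}(i) and (P4) give $I^0_{r+1,n}(\nu)=\chi(\nu=0)Z_{r+1,n}$. Now use \eqref{e-ind} with $K=r$ and $d=\pm1$. For $d=1$ only the second term on the right can occur, and for $d=-1$ only the first. Since
\[
t^{-1}\varepsilon_{(0^{n-1},-r)}-[n]_t=\frac{1-Q^rt^n}{Q^rt},\qquad
t\,\varepsilon_{(r,0^{n-1})}-[n]_t=Q^rt^n-1,
\]
we obtain, for $n\ge1$,
\begin{align*}
I^{1}_{r,n}(\nu)&=\chi\big(\nu=(0^{n-1},-r)\big)\,\frac{(-q)^r(1-t^n)}{1-Q^rt^n}\,Z_{r+1,n-1},\\
I^{-1}_{r,n}(\nu)&=\chi\big(\nu=(r,0^{n-1})\big)\,\frac{(-1)^r(1-t^n)}{1-Q^rt^n}\,Z_{r+1,n-1}.
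\end{align*}
For $n=0$ both constant terms vanish by homogeneity.

Substitute these values into \eqref{e-ind} with $K=N$ and $d=0$. The right-hand side vanishes unless $\nu=\nu_*$. In that case it equals
\[
-t^{-r}(1-t)(1-Q^r)\,\frac{1-t^{n-1}}{1-Q^rt^{n-1}}\,Z_{N+2,n-2},
\]
while $\varepsilon_{\nu_*}-[n]_t=Q^{-r}(1-Q^r)(1-Q^rt^{n-1})$. Hence
\[
I^0_{N,n}(\nu_*)=-\frac{q^r(1-t^{n-1})(1-t^n)}{(1-Q^rt^{n-1})^2}\,Z_{N+2,n-2}.
\]
Finally, \eqref{e-Z} gives
\[
\frac{Z_{N+2,n-2}}{Z_{N,n}}=\frac{1-Q^rt^{n-1}}{1-Q^rt^{n-2}}\,\frac{(Qt^n;Q)_N}{(Qt^{n-2};Q)_N}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm-orth}}\label{sec-proof}

In this section we remove the smallest blocks one at a time, solve the resulting recursion, and deduce the orthogonality.

\begin{lem}\label{lem-rec}
Let $\bN=(N^s)$ with $s\ge1$, so that $Q=qt^s$. For symmetric $F\in\cF_n(r)$,
\begin{equation}\label{e-rec}
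\av{F}_{(N^s),n;q}=\av{F}_{(N^{s-1}),n;qt}+\gamma_{s,n}\av{F^{[1]}}_{(N^{s-1}),n-2;qt}.
\end{equation}
The last term is absent for $n<2$, and for $n\ge2$
\[
\gamma_{s,n}:=-\frac{Q^r}{t^{N+s}}\,\frac{(1-t^{n-1})(1-t^n)}{(1-Q^rt^{n-s})(1-Q^rt^{n-s-1})}\,
\frac{(Qt^n;Q)_N}{(Qt^{n-2};Q)_N}.
\]
\end{lem}

\begin{proof}
Put $M:=n+(s-1)N$, $x:=(z^{(2)},\dots,z^{(s)},w)$ and $\Pi:=\prod_{\alpha\ge2}U(z^{(\alpha)})$. For $f\in\cF_M(r)$ define
\[
\cS f:=\frac1{[M]_t!}\sum_{\pi\in\mathfrak S_M}\pi\big(C_t(x)f\big).
\]
This is a symmetric Laurent polynomial, being an antisymmetric one divided by the Vandermonde determinant. It lies in $\cF_M(r)$, because $C_t(x)$ stays bounded as any one variable tends to $0$ or $\infty$. By \eqref{e-HL}, $f$ and $\cS f$ have the same average under $\av{\,\cdot\,}_{(N),M;q}$, and likewise under $\av{\,\cdot\,}_{\emptyset,M;qt}$.

We claim that $(\cS(F\Pi))^{[1]}=0$ for $n<2$, and that otherwise
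\begin{equation}\label{e-top}
\big(\cS(F\Pi)\big)^{[1]}=t^{M-n}\frac{[n]_t[n-1]_t}{[M]_t[M-1]_t}\,\cS\big(F^{[1]}\Pi\big),
\end{equation}
where $\cS$ on the right acts on $M-2$ variables. To see this, let $x_1\to\infty$ and $x_M\to0$. The exponents of $\Pi$ are less than $r$ in absolute value. So only the permutations that put both $x_1$ and $x_M$ among the last $n$ positions contribute. In the limit, the factors of $C_t$ involving $x_1$ give one $t$ for each variable placed before $x_1$. The remaining factors involving $x_M$ give one $t$ for each variable other than $x_1$ placed after $x_M$. Fix the order of the other $M-2$ variables. Summing over the position of $x_M$ gives $[n-1]_t$, and summing over the position of $x_1$ then gives $t^{M-n}[n]_t$. This proves the claim.

Next let $\beta_{s,n}(q):=D_{(N^s),n}(1;q)/D_{\emptyset,sN+n}(1;q)$. By \eqref{e-remove},
\[
\beta_{s,n}(q)=\beta_{1,M}(q)\,\beta_{s-1,n}(qt).
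\]
So \eqref{e-Z} and induction on $s$ yield
\begin{equation}\label{e-beta}
\beta_{s,n}(q)=\prod_{j=1}^N\frac{1-q^jt^{sN+n}}{1-q^jt^{sj+n}}.
\end{equation}

Apply Proposition~\ref{prop-one} to $\cS(F\Pi)$ and use \eqref{e-top}. Then divide by
\[
\av{\Pi}_{(N),M;q}=\av{\Pi}_{\emptyset,M;qt}=\beta_{s-1,n}(qt),
\]
where the first equality is Theorem~\ref{thm-base}(i). We get \eqref{e-rec} with the coefficient
\[
g_M\,t^{M-n}\,\frac{(1-t^{n-1})(1-t^n)}{(1-t^{M-1})(1-t^M)}\,\frac{\beta_{s-1,n-2}(qt)}{\beta_{s-1,n}(qt)}.
\]
By \eqref{e-beta}, the last ratio is
\[
\frac{(qt^{M-1};qt)_N}{(qt^{M+1};qt)_N}\,\frac{(Qt^n;Q)_N}{(Qt^{n-2};Q)_N}.
\]
Insert \eqref{e-g}, and note that $q^rt^{M-n}=Q^rt^{-N-s}$ and $q^rt^{r+M-1}=Q^rt^{n-s}$. The coefficient becomes $\gamma_{s,n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-base}(ii)]
Since $F\in\cF_n(N+1)$, Lemma~\ref{lem-remove} lets us remove all blocks of size greater than $N$, largest first. Each removal multiplies the base by $t$ and leaves $Q$ unchanged. So we may assume that $\bN=(N^s)$.

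We use induction on $s$ with $Q$ fixed. The case $s=0$ is trivial. By \eqref{e-rec} it remains to check that
\[
c_k(s,n)=c_k(s-1,n)+\gamma_{s,n}\,c_{k-1}(s-1,n-2)\qquad(2\le 2k\le n).
\]
All three terms vanish for $k>s$. For $k\le s$, divide by $c_k(s,n)$ and put $\tau=1/t$ and $\xi=Q^rt^n$. By \eqref{e-c} the two terms on the right become
\[
\frac{(1-\tau^{s-k})(1-\xi\tau^{s+k})}{(1-\tau^s)(1-\xi\tau^s)}
\qquad\text{and}\qquad
\frac{\tau^{s-k}(1-\tau^k)(1-\xi\tau^k)}{(1-\tau^s)(1-\xi\tau^s)}.
\]
Their sum is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-orth}]
By (P1), $F:=P_\kappa(w)P_\sigma(w^{-1})$ lies in $\cF_n(r)$. An exponent $r$ in $F$ can only come from an exponent $r$ in $P_\kappa$ and an exponent $0$ in $P_\sigma$. For an exponent $-r$ the roles are reversed. So by (P2), $F^{[k]}=0$ unless each of $\kappa$ and $\sigma$ has at least $k$ entries $r$ and at least $k$ entries $0$. In that case
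\[
F^{[k]}=P_{(\kappa_{k+1},\dots,\kappa_{n-k})}(w)\,P_{(\sigma_{k+1},\dots,\sigma_{n-k})}(w^{-1})
\]
in $n-2k$ variables, and the two indices agree only if $\kappa=\sigma$. Now \eqref{e-orth} follows from Theorem~\ref{thm-base}(ii) and (P4).

For the last assertion, take $\kappa=(N+2,1^{n-2},0)$ and $\sigma=(N+1,1^{n-1})$. Again $F\in\cF_n(r)$, and (P2) gives $F^{[1]}=1$. Hence $F^{[k]}=0$ for $k\ge2$, and $\av{F}_{\bN,n;q}=c_1(s,n)\ne0$.
\end{proof}

We can now justify the remark after Corollary~\ref{cor-rec}. Let $n\ge2$ and $F=\sum_{i\ne j}(w_i/w_j)^{N+1}$, so that $F^{[1]}=1$. By \eqref{e-rec} and Lemma~\ref{lem-remove},
\[
\av{F}_{(N^p),n;q}-\av{F}_{(N^{p-1},N+1),n;q}=\gamma_{p,n}\ne0.
\]
So enlarging the last block multiplies the constant terms for $F$ and for $1$ by different factors. This contradicts \cite[Conjecture 4.2]{BF96} as it is stated there.

\section{Proof of Theorem~\ref{thm-bar}}\label{sec-bar}

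In this section we prove Baratta's conjecture by means of an operator version of Lemma~\ref{lem-ex}. Here $q$ and $t$ are indeterminates, and the variables are ordered as $(x_1,\dots,x_M)=(w,z^{(1)},\dots,z^{(p)})$.

We recall the setting of \cite[Sections 1 and 2]{Bar}. Let $s_i$ interchange $x_i$ and $x_{i+1}$, and put
\begin{gather*}
T_i:=\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}\,s_i+\frac{(1-t)x_{i+1}}{x_i-x_{i+1}},\qquad
(\omega f)(x):=f(qx_M,x_1,\dots,x_{M-1}),\\
Y_i:=t^{i-M}T_i\cdots T_{M-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1}.
\end{gather*}
The $T_i$ satisfy the braid relations, and $T_i^{\pm1}$ do not raise the largest degree in a single variable. The nonsymmetric Macdonald polynomials $E_\zeta$, indexed by compositions $\zeta$, form a basis of the polynomial ring. They have the following properties.
\begin{itemize}
\item $E_\zeta$ is an eigenfunction of $Y_i$, with eigenvalue $q^{\zeta_i}$ times a power of $t$.
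\item If $\zeta_i=\zeta_{i+1}$, then $T_iE_\zeta=tE_\zeta$. Otherwise $T_iE_\zeta$ is a combination of $E_\zeta$ and $E_{s_i\zeta}$ in which the latter does occur.
\item $P_\kappa$ is a combination of the $E_\zeta$ with $\zeta$ a permutation of $\kappa$.
\end{itemize}
Consider the span of the $E_\zeta$ for which $\zeta$ arises from $\eta$ by permuting entries within $w$ and within each block. The polynomial $S_\eta$ is the unique element of this span such that $T_i$ acts by $t$ within $w$, $T_i$ acts by $-1$ within each block, and $x^\eta$ has coefficient $1$.

Write $V(x_1,\dots,x_K):=\prod_{i<j}(x_i-x_j/t)$. We have $T_if=-f$ for all $i<K$ if and only if $f/V$ is a polynomial symmetric in $x_1,\dots,x_K$.

\begin{lem}\label{lem-T}
For $0\le m\le K-1$,
\[
T_1\cdots T_K\big(V(x_1,\dots,x_K)\,x_{K+1}^m\big)=t^{m+1}x_1^m\,V(x_2,\dots,x_{K+1}).
\]
\end{lem}

\begin{proof}
For $i<K$ we have $T_{i+1}T_1\cdots T_K=T_1\cdots T_KT_i$. So $T_2,\dots,T_K$ act by $-1$ on the left-hand side, which is therefore divisible by $V(x_2,\dots,x_{K+1})$. It is homogeneous and has degree at most $K-1$ in each variable. Hence the quotient is $b_{K,m}x_1^m$ for some constant $b_{K,m}$.

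Let $f=V(x_1,\dots,x_K)x_{K+1}^m$. For $m\ge1$,
\[
T_Kf\big|_{x_{K+1}=0}=t\,x_1\cdots x_K\,V(x_1,\dots,x_{K-1})\,x_K^{m-1}.
\]
Since $x_1\cdots x_K$ commutes with $T_1,\dots,T_{K-1}$, this gives $b_{K,m}=t\,b_{K-1,m-1}$. For $m=0$ and $K\ge2$, the coefficient of $x_{K+1}^{K-1}$ in $T_Kf$ is $(-t)^{1-K}V(x_1,\dots,x_{K-1})$. This gives $b_{K,0}=b_{K-1,0}$. As $b_{1,0}=t$, we conclude that $b_{K,m}=t^{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bar}]
Let $\Pi:=\prod_\alpha V(z^{(\alpha)})$, and let $\omega'$ and $Y_i'$ be the operators in the $n$ variables $w$ with parameters $(Q,t)$. Suppose that $f(w)$ has degree less than $N$ in each variable. Applying Lemma~\ref{lem-T} once for each block gives
\[
T_n\cdots T_{M-1}\,\omega\,(f\Pi)=t^p(\omega'f)\,\Pi.
\]
Hence $Y_i(f\Pi)=t^{p+n-M}(Y_i'f)\,\Pi$ for $i\le n$.

Let $\theta$ be a permutation of $\kappa$, and expand $G:=E_\theta(w;Q,t)\,\Pi$ in the basis $E_\zeta(x;q,t)$. For $i\le n$, $G$ is an eigenfunction of $Y_i$ whose eigenvalue is $q^{\theta_i}$ times a power of $t$. So every $\zeta$ that occurs begins with $\theta$.

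Within the blocks we have $T_iG=-G$. So the set of $\zeta$ that occur is stable under permutations within blocks, and none of them has two equal entries in a block. Since $|\zeta|=|\kappa|+\sum_\alpha\binom{N_\alpha}2$, the entries of $\zeta$ in the $\alpha$th block form a permutation of $\delta_{N_\alpha}$.

Taking a linear combination over $\theta$, we see that $P_\kappa(w;Q,t)\,\Pi$ lies in the span used to define $S_\eta$. It has the required symmetries, and $x^\eta$ has coefficient $1$ in it. Therefore it equals $S_\eta$.
\end{proof}

\end{document}
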